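\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\BE}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\title{Reputation and Project Choice:\\ A Short Proof of the Cutoff Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of the main theorem of \citet{pourbabaee}: an agent who learns about her ability by working on randomly arriving projects has a unique optimum, with explicit value functions and one reputation cutoff for each type of project. The proof rests on one observation. When the gain from continuing a project is measured per unit of success hazard, it is strictly increasing in reputation, for the inferior project as well as the superior one. Both cost regimes are then covered by the same argument. Uniqueness follows from a contraction, and holds among all bounded value functions rather than only the continuously differentiable ones.
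\end{abstract}

\tableofcontents

\section{Introduction}
In the standard models of experimentation, the payoff from giving up is a primitive. In the project choice model of \citet{pourbabaee}, it is part of the solution. An agent who is unsure of her own ability meets projects at random, and when she abandons one, she takes what she has learned into the search for the next. Her outside option therefore depends on the very stopping problems in which it appears.

The main result of that paper (its Theorems~1 and~2) is that this fixed-point problem has a unique continuously differentiable solution, which can be written down explicitly. The agent keeps a superior $b$-project while her reputation exceeds a cutoff $\beta$. If the flow cost is low, she keeps an inferior $a$-project while her reputation exceeds a higher cutoff $\alpha$. If it is high, she never takes one. The question I address is why the cutoff form survives the endogenous outside option, and whether one reason covers both cases.

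The difficulty lies with the $a$-projects. A higher reputation makes an $a$-project more valuable, but it also raises the value of waiting for a $b$-project. The original proof resolves this tension in several steps. It ranks the two matching values by stochastic dominance, and uses concavity to show that the acceptance set for $a$-projects is connected. It then shows that this set is empty under high costs, through second order conditions on the ratio of the two values. A further estimate gives superharmonicity, and a martingale argument gives optimality.

My approach is to divide the gain from continuing by the hazard rate of success. In these units the two types of project differ by a single term, the cost of time, which falls as reputation rises. The gain from an $a$-project is then visibly increasing (equation~\eqref{eq:key} below). This one fact gives the cutoff, the empty set under high costs, and superharmonicity together. No second derivative is taken, and the cost regime matters only at the last step, where it decides whether $\alpha<1$.

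\subsection{Organization of Results}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:optimum} contains the proof. I first show that there is at most one optimum, and that any smooth solution of the Bellman equations is optimal. I then build such a solution by using one pasting lemma twice, and conclude with Theorem~\ref{thm:main}. Section~\ref{sec:many}, which is not needed for the theorem, extends the argument to any finite number of project types. Section~\ref{sec:conclusion} concludes.

\subsection{Related Literature}
The closest work is \citet{pourbabaee}, which has the only earlier proof that I know of. The model, the theorem and the closed forms are from that paper. So is the idea of comparing an $a$-project with the value of waiting for $b$-projects only. The resulting gain is computed in its Lemma~A.1, where it is shown to be concave, and is bounded in its Appendix~A.5 using the convexity of the $b$-value. What I add is the monotonicity of the normalized gain, and the direct construction that this permits. None of the results of that paper is assumed here.

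The learning technology goes back to the exponential bandits of \citet{krc}. The solution of the Bellman equation in powers of the odds ratio, and the use of smooth pasting to find a cutoff, are as in their analysis.

The remaining tools are classical. Stopping when the instantaneous gain turns negative, provided that it then stays negative, is the monotone case of \citet{crs} and the infinitesimal look-ahead rule of \citet{ross}. The contraction argument is in the tradition of \citet{blackwell}. The reduction of stopping times to deadlines is standard for piecewise deterministic processes \citep{davis}. I prove the versions that I use.

\section{Model}
\label{sec:model}
\subsection{Agent, Projects and Learning}
\paragraph{Agent.} The agent discounts at rate $r>0$. Her ability is high or low, and she does not observe it. Her \emph{reputation} $\pi\in[0,1]$ is the posterior probability that it is high.

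\paragraph{Projects.} While unmatched, she meets projects of type $q\in\{a,b\}$ at rate $k_q=\kappa\varphi_q>0$, where $\kappa$ is the meeting rate and $\varphi_q$ is the mass of $q$-projects. Running a project costs $c>0$ per unit of time, and she may quit at any moment.

\paragraph{Learning.} A $q$-project succeeds at rate $\lambda_q$ if her ability is high, and never otherwise, where $c<\lambda_a<\lambda_b$. A success pays one, ends the match and raises her reputation to $1$. Let $\sigma$ be the time of success in a $q$-match that starts at reputation $\pi$. The probability of $\{\sigma>t\}$ and the posterior on that event are
\[
S_t=1-\pi+\pi e^{-\lambda_q t},\qquad p_t=\pi e^{-\lambda_q t}/S_t .
\]
They satisfy $\dot S=-\lambda_q pS$ and $\dot p=-\lambda_q p(1-p)$. The reputation $\pi_t$ equals $p_t$ before $\sigma$, and $1$ from then on.

\subsection{Value Functions and Matching Sets}
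Write $w$ for the value of being unmatched, $v_q$ for the value of a $q$-match, and $\cM_q$ for the set of reputations at which a $q$-project is kept. A tuple $\langle w,v,\cM\rangle$, with $w$ bounded, is \emph{optimal} if for all $\pi$ and $q$
\begin{align}
v_q(\pi)&=\sup_\tau\,\BE\Big[e^{-r\sigma}\mathbf 1_{\{\sigma\le\tau\}}-c\int_0^{\tau\wedge\sigma}e^{-rs}\,\dd s+e^{-r(\tau\wedge\sigma)}w(\pi_{\tau\wedge\sigma})\Big],\label{eq:stop}\\
\cM_q&=\{\pi: v_q(\pi)>w(\pi)\},\label{eq:sets}\\
rw(\pi)&=\sum_{q:\,\pi\in\cM_q}k_q\big(v_q(\pi)-w(\pi)\big).\label{eq:search}
\end{align}
Here $\tau$ ranges over the stopping times of the observed history of the match. Whenever $v_a,v_b\ge w$, conditions~\eqref{eq:sets} and~\eqref{eq:search} say that $w$ satisfies the linear equation
\begin{equation}
\label{eq:linear}
(r+k_a+k_b)\,w=k_av_a+k_bv_b .
\end{equation}

Given a constant $K$, which stands for the total reward from a success, define for $f\in C^1[0,1]$
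\[
\cD_qf(\pi)=\lambda_q\pi\big(K-f(\pi)-(1-\pi)f'(\pi)\big)-\big(rf(\pi)+c\big).
\]
This is the flow gain from continuing a $q$-match when quitting is worth $f$. The Bellman equation associated with~\eqref{eq:stop} is
\begin{equation}
\label{eq:bellman}
\max\{w-v_q,\ \cD_qv_q\}=0\quad\text{on }[0,1],
\end{equation}
with $K=1+w(1)$. It includes the \emph{majorant} property $v_q\ge w$ and the \emph{superharmonic} property $\cD_qv_q\le0$.

Finally, the economy is in the \emph{low cost regime} if
\begin{equation}
\label{eq:low}
\lambda_a-c>\frac{k_b(\lambda_b-c)}{r+k_b+\lambda_b},
\end{equation}
and in the \emph{high cost regime} otherwise.

\section{Optimum as a Fixed Point}
\label{sec:optimum}
\subsection{Contraction and Verification}
\begin{proposition}[Contraction]
\label{prop:unique}
There is at most one optimal tuple.
\end{proposition}
\begin{proof}
Take two optimal tuples, and let $d=\sup|w-\tilde w|$. Replacing $w$ by $\tilde w$ changes the payoff of each $\tau$ in~\eqref{eq:stop} by at most $d$, so $|v_q-\tilde v_q|\le d$. Since $\tau=0$ is allowed, $v_q\ge w$ and $\tilde v_q\ge\tilde w$, so both tuples satisfy~\eqref{eq:linear}. Hence $(r+k_a+k_b)d\le(k_a+k_b)d$, and $d=0$. Finally, $w$ determines $v$ and $\cM$.
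\end{proof}

Fix $q$, $K$ and the initial reputation $\pi$. The payoff from working until a deadline $t\in[0,\infty]$, when a success pays $K$ and quitting pays $f$, is
\[
J_tf=\int_0^te^{-rs}S_s(\lambda_qp_sK-c)\,\dd s+e^{-rt}S_tf(p_t),
\]
where the last term is zero if $t=\infty$. For $f\in C^1[0,1]$, differentiating in $t$ gives
\begin{equation}
\label{eq:identity}
J_tf=f(\pi)+\int_0^te^{-rs}S_s\,\cD_qf(p_s)\,\dd s .
\end{equation}

\begin{lemma}[Verification and comparison]
\label{lem:verify}
Let all the functions below belong to $C^1[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $w$ and $v_q$ satisfy~\eqref{eq:bellman} with $K=1+w(1)$, then they satisfy~\eqref{eq:stop}.
\item If $x\in(0,1)$, $g(x)\ge f(x)$, and $\cD_qg<\cD_qf$ on $(x,1]$, then $g>f$ on $(x,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Nothing random is observed before a success, so every stopping time acts as a deadline (Appendix~\ref{app:deadline}). The supremum in~\eqref{eq:stop} is therefore $\sup_tJ_tw$. By~\eqref{eq:bellman} and~\eqref{eq:identity}, $J_tw\le J_tv_q\le v_q(\pi)$. Both inequalities are equalities at $t=\inf\{s:v_q(p_s)=w(p_s)\}\in[0,\infty]$, because $\cD_qv_q(p_s)=0$ before that time.

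(ii) Start at $\pi\in(x,1]$, and let $t>0$ be the time at which $p$ falls to $x$, with $t=\infty$ if $\pi=1$. Subtracting~\eqref{eq:identity} for $f$ from~\eqref{eq:identity} for $g$ gives
\[
(g-f)(\pi)=e^{-rt}S_t\,(g-f)(x)+\int_0^te^{-rs}S_s\,(\cD_qf-\cD_qg)(p_s)\,\dd s>0.\qedhere
\]
\end{proof}

\subsection{Construction of the Cutoffs}
It remains to find one smooth solution of~\eqref{eq:linear} and~\eqref{eq:bellman}. I begin with the number that will turn out to be $w(1)$.

\begin{lemma}[Value of a perfect reputation]
\label{lem:omega}
The function
\[
\Phi(y)=ry-\sum_qk_q\frac{(\lambda_q-c-ry)^+}{r+\lambda_q}
\]
has a unique zero $\omega$, and $\omega>0$. Moreover, $\lambda_a-c>r\omega$ if and only if~\eqref{eq:low} holds.
\end{lemma}
\begin{proof}
$\Phi$ is continuous and strictly increasing, with $\Phi(0)<0$ and $\Phi(y)\to\infty$. Thus $\lambda_a-c>r\omega$ if and only if $\Phi\big((\lambda_a-c)/r\big)>0$, that is, $(\lambda_a-c)(r+\lambda_b)>k_b(\lambda_b-\lambda_a)$. Adding $k_b(\lambda_a-c)$ to both sides gives~\eqref{eq:low}.
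\end{proof}

As $\omega>0$, the $b$-term of $\Phi(\omega)$ is nonzero. So, with $m_q=k_q/(r+\lambda_q)$, we have $r\omega=\sum m_q(\lambda_q-c)\big/\big(1+\sum m_q\big)$, where the sums run over both types in the low cost regime and over $b$ alone in the high cost regime.

From now on, $K=1+\omega$. On $(0,1]$, define the \emph{cost of time} and the \emph{gain per unit of hazard}:
\[
\cC f=\frac{rf+c}{\pi},\qquad
\cH_qf=\frac{\cD_qf}{\lambda_q\pi}=K-f-(1-\pi)f'-\frac{\cC f}{\lambda_q}.
\]
Both operators are affine in $f$, so they preserve weighted averages. The type of the project enters only through the last term:
\begin{equation}
\label{eq:difference}
\cH_af=\cH_bf-\delta\,\cC f,\qquad \delta=\frac1{\lambda_a}-\frac1{\lambda_b}>0 .
\end{equation}

Next, put
\[
\ell_q(\pi)=-\frac cr+\frac{\lambda_q}{r+\lambda_q}\Big(K+\frac cr\Big)\pi,\qquad
h_q(\pi)=(1-\pi)^{1+r/\lambda_q}\pi^{-r/\lambda_q}.
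\]
For every constant $\gamma$, the function $\ell_q+\gamma h_q$ is $C^1$ on $(0,1]$, and substitution shows that
\begin{equation}
\label{eq:ode}
\cD_q(\ell_q+\gamma h_q)=0,\qquad
\cC(\ell_q+\gamma h_q)=\frac{\lambda_q(rK+c)}{r+\lambda_q}+r\gamma\Big(\frac{1-\pi}{\pi}\Big)^{1+r/\lambda_q}.
\end{equation}

\begin{lemma}[Pasting]
\label{lem:paste}
Let $f\in C^1[0,1]$ be nonnegative, with $\cH_qf$ strictly increasing and $\cC f$ nonincreasing. Let $x$ be the zero of $\cH_qf$ in $(0,1)$ if there is one, and let $x=1$ otherwise. Define
\begin{equation}
\label{eq:paste}
v=f\ \text{ on }[0,x],\qquad
v=\ell_q+\frac{f(x)-\ell_q(x)}{h_q(x)}\,h_q\ \text{ on }(x,1].
\end{equation}
Then $v\in C^1[0,1]$, $v>f$ on $(x,1]$, $\cH_qv=\min\{\cH_qf,0\}$, and $\cC v$ is nonincreasing.
\end{lemma}
\begin{proof}
Since $\cH_qf\to-\infty$ as $\pi\to0$, we have $\cH_qf\le0$ on $(0,x]$ and $\cH_qf>0$ on $(x,1]$. If $x=1$, then $v=f$ and there is nothing more to prove.

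Let $x<1$, and write the second piece of $v$ as $\ell_q+\gamma h_q$. At $x$, the two pieces have the same value and both make $\cD_q$ vanish. The coefficient of the derivative in $\cD_q$ is $-\lambda_qx(1-x)\neq0$, so they have the same slope, and $v\in C^1[0,1]$. The first part of~\eqref{eq:ode} gives the formula for $\cH_qv$, and Lemma~\ref{lem:verify}(ii) gives $v>f$ on $(x,1]$. Finally, $(\cC v)'(x)=(\cC f)'(x)\le0$. By the second part of~\eqref{eq:ode}, this forces $\gamma\ge0$, so $\cC v$ is nonincreasing on $[x,1]$ as well as on $(0,x]$.
\end{proof}

I first apply the lemma with $q=b$ and $f=0$. Here $\cC0=c/\pi$ is decreasing, and
\[
u(\pi):=\cH_b0(\pi)=K-\frac{c}{\lambda_b\pi}
\]
is strictly increasing, with its zero at $\beta:=c/(\lambda_bK)\in(0,1)$. Call the resulting function $v_b^*$.

An unmatched agent who waits for a $b$-project obtains $\rho v_b^*$, where $\rho=k_b/(r+k_b)<1$. This is the function to which I apply the lemma next. The following proposition, which is the heart of the proof, says that I may.

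\begin{proposition}[Monotone gain]
\label{prop:key}
The function $f=\rho v_b^*$ satisfies the hypotheses of Lemma~\ref{lem:paste} for $q=a$. Moreover, $\cH_af<0$ on $(0,\beta]$.
\end{proposition}
\begin{proof}
The function $f$ is a weighted average of $v_b^*\geq 0$ and $0$. Hence it is nonnegative and $C^1$, and $\cC f$ is positive and nonincreasing. Also, $\cH_bf=\rho\min\{u,0\}+(1-\rho)u=u-\rho u^+$. By~\eqref{eq:difference},
\begin{equation}
\label{eq:key}
\cH_af=(u-\rho u^+)-\delta\,\cC f .
\end{equation}
The bracket is strictly increasing, because $u$ is and $\rho<1$, and $-\delta\,\cC f$ is nondecreasing. On $(0,\beta]$ we have $u\le0$, so $\cH_af<0$ there.
\end{proof}

Let $\alpha\in(\beta,1]$ and $v_a^*$ be the cutoff and the function that Lemma~\ref{lem:paste} produces from $f=\rho v_b^*$.

\subsection{The Unique Optimum}
Define $w^*=(k_av_a^*+k_bv_b^*)/(r+k_a+k_b)$, $\cM_b^*=(\beta,1]$ and $\cM_a^*=(\alpha,1]$. The next result contains Theorems~1 and~2 of \citet{pourbabaee}.

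\begin{theorem}[Unique optimum]
\label{thm:main}
The tuple $\langle w^*,v^*,\cM^*\rangle$ is the only optimal tuple, and its value functions belong to $C^1[0,1]$. It is also the only tuple with $C^1$ value functions that satisfies~\eqref{eq:sets}, \eqref{eq:search} and the Bellman equations~\eqref{eq:bellman} with $K=1+w(1)$. Furthermore, $w^*(1)=\omega$, $v_a^*\le v_b^*$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item In both regimes, $\cM_b^*=(\beta,1]$ with $\beta=c/\big(\lambda_b(1+w^*(1))\big)$. The function $v_b^*$ vanishes on $[0,\beta]$, and on $(\beta,1]$
\[
v_b^*(\pi)=\ell_b(\pi)-\ell_b(\beta)\Big(\frac{1-\pi}{1-\beta}\Big)^{1+r/\lambda_b}\Big(\frac\pi\beta\Big)^{-r/\lambda_b}.
\]
\item In the high cost regime, $\cM_a^*=\emptyset$ and $v_a^*=\rho v_b^*$.
\item In the low cost regime, $\cM_a^*=(\alpha,1]$ with $\beta<\alpha<1$. We have $v_a^*=\rho v_b^*$ on $[0,\alpha]$, and on $[\alpha,1]$
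\[
v_a^*(\pi)=\ell_a(\pi)+\gamma\Big(\frac{1-\pi}{1-\alpha}\Big)^{1+r/\lambda_a}\Big(\frac\pi\alpha\Big)^{-r/\lambda_a}.
\]
Here $(\alpha,\gamma)$ is the only pair in $(0,1)\times\mathbb R$ for which this expression has the same value and slope as $\rho v_b^*$ at $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the Bellman equations hold with $K=1+\omega$.}
On $[0,\alpha]$ we have $v_a^*=\rho v_b^*\le v_b^*$. On $(\alpha,1]$, equation~\eqref{eq:difference} gives
\[
\cH_av_b^*=\cH_bv_b^*-\delta\,\cC v_b^*<0=\cH_av_a^*,
\]
so $v_a^*<v_b^*$ there by Lemma~\ref{lem:verify}(ii). With $\eta=k_a/(r+k_a+k_b)\in(0,1)$, the definition of $w^*$ reads
\[
w^*=(1-\eta)\,\rho v_b^*+\eta\,v_a^*,\qquad\text{where}\qquad \rho v_b^*\le v_a^*\le v_b^* .
\]
Hence $w^*\le v_a^*$, strictly exactly where $\rho v_b^*<v_a^*$, which is on $(\alpha,1]$. Likewise $w^*\le v_b^*$, strictly exactly where $v_b^*>0$, which is on $(\beta,1]$. This proves~\eqref{eq:sets}, and then~\eqref{eq:search} follows from~\eqref{eq:linear}. By Lemma~\ref{lem:paste}, $\cD_qv_q^*\le0$ everywhere (at $\pi=0$ by continuity), with equality on $\cM_q^*$. This proves~\eqref{eq:bellman}.

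\emph{Step 2: $w^*(1)=\omega$.}
At $\pi=1$, equation~\eqref{eq:bellman} says that $v_q^*(1)=\max\{w^*(1),y_q\}$, where $y_q=(\lambda_qK-c)/(r+\lambda_q)$. So by~\eqref{eq:search}, $w^*(1)$ solves
\[
ry=\sum_qk_q(y_q-y)^+ .
\]
The left side is strictly increasing in $y$ and the right side is nonincreasing, so the solution is unique. Since $y_q-\omega=(\lambda_q-c-r\omega)/(r+\lambda_q)$ and $\Phi(\omega)=0$, it is $\omega$.

\emph{Step 3: optimality and uniqueness.}
Now $K=1+w^*(1)$, so the tuple is optimal by Lemma~\ref{lem:verify}(i). By the same lemma, every $C^1$ solution of~\eqref{eq:sets}, \eqref{eq:search} and~\eqref{eq:bellman} with $K=1+w(1)$ is optimal. Proposition~\ref{prop:unique} therefore gives both uniqueness claims.

\emph{Step 4: the regimes.}
We have $\alpha<1$ if and only if $v_a^*(1)>w^*(1)$, that is, $y_a>\omega$. By Lemma~\ref{lem:omega}, this is the low cost regime. The formulas in (i)--(iii) are~\eqref{eq:paste}. Lastly, if a function $\ell_a+\gamma' h_a$ has the same value and slope as $\rho v_b^*$ at some point of $(0,1)$, then $\cH_a(\rho v_b^*)$ vanishes at that point. By Proposition~\ref{prop:key} the point is $\alpha$, and the common value then determines the coefficient.
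\end{proof}

\section{More Than Two Project Types}
\label{sec:many}
Proposition~\ref{prop:key} shows that the hypotheses of the pasting lemma pass from one type to the next. The construction can therefore be repeated, from the best type down to the worst.

\begin{proposition}[Nested cutoffs]
\label{prop:many}
Suppose that there are $n$ types, with $\lambda_1>\dots>\lambda_n>c$ and arrival rates $k_j>0$. Then there is a unique optimal tuple. Its value functions are $C^1$, and $\cM_j=(x_j,1]$ with $0<x_1\le\dots\le x_n\le1$. Moreover, $\cM_j\ne\emptyset$ if and only if $\lambda_j-c>r\omega$, where $\omega$ is the zero of $\Phi$ with the sum taken over all $n$ types.
\end{proposition}
The proof is in Appendix~\ref{app:many}.

\section{Concluding Remarks}
\label{sec:conclusion}
The cutoff theorem reduces to two facts. First, once the value of a perfect reputation is known, each type of project need only be compared with waiting for a better type, so the types can be solved one at a time. Second, in each of these comparisons the gain per unit of hazard rises with reputation. The high and low cost regimes are the two possibilities for one increasing function: it stays nonpositive, or it crosses zero once. The other parts of \citet{pourbabaee}, on the no-learning benchmark, comparative statics and reputational externalities, are outside the scope of this paper.

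\appendix
\section{Proofs}
\subsection{Stopping Times Are Deadlines}
\label{app:deadline}
Let $\tau$ be a stopping time. The event $\{\sigma>s\}$ is an atom of the information at time $s$, so either $\tau\le s$ throughout this event or $\tau>s$ throughout it. Let $t\in[0,\infty]$ be the infimum of the times $s$ of the first kind. If $s<t\wedge\sigma$, then $\tau>s$, so $\tau\ge t\wedge\sigma$. On $\{\sigma>t\}$ there are times of the first kind in $[t,\sigma)$ arbitrarily close to $t$, so $\tau\le t$ there. Hence $\tau\wedge\sigma=t\wedge\sigma$.

The payoff in~\eqref{eq:stop} depends on $\tau$ only through $\tau\wedge\sigma$. The success time has density $\lambda_qp_sS_s$, and a success is worth $K=1+w(1)$. The expected payoff is therefore $J_tw$.\qed

\subsection{Proof of Proposition~\ref{prop:many}}
\label{app:many}
Proposition~\ref{prop:unique}, Lemmas~\ref{lem:verify} and~\ref{lem:paste}, and the existence of $\omega>0$ do not depend on the number of types. Put $K=1+\omega$ and $f_1=0$. Suppose that $f_j$ satisfies the hypotheses of Lemma~\ref{lem:paste} for type $j$, as $f_1$ does. Let $x_j$ and $v_j$ be the resulting cutoff and function, and set
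\[
f_{j+1}=(1-\eta_j)f_j+\eta_jv_j,\qquad \eta_j=\frac{k_j}{r+k_1+\dots+k_j}.
\]
Then $0\le f_j\le f_{j+1}\le v_j$, and $\cC f_{j+1}$ is positive and nonincreasing. For $j<n$ and $u_j=\cH_jf_j$, the computation in~\eqref{eq:key} gives
\[
\cH_{j+1}f_{j+1}=(u_j-\eta_ju_j^+)-\Big(\frac1{\lambda_{j+1}}-\frac1{\lambda_j}\Big)\cC f_{j+1}.
\]
This function is strictly increasing and lies below $u_j$. So the construction continues, and $x_{j+1}\ge x_j$. Also $v_{j+1}\le v_j$. On $[0,x_{j+1}]$ this holds because $v_{j+1}=f_{j+1}$. On $(x_{j+1},1]$ it follows from Lemma~\ref{lem:verify}(ii), because $\cH_{j+1}v_j<0=\cH_{j+1}v_{j+1}$ there.

Let $w=f_{n+1}$. By induction $(r+k_1+\dots+k_j)f_{j+1}=\sum_{i\le j}k_iv_i$, so $w$ satisfies the $n$-type version of~\eqref{eq:linear}. For each $j$, it is a weighted average of $f_j,v_j,\dots,v_n$ with positive weight on $f_j$. All of these functions lie between $f_j$ and $v_j$, since $f_j\le f_i\le v_i\le v_j$ for $i\ge j$. Hence $w\le v_j$, strictly exactly on $(x_j,1]$. As in Step~1 of Theorem~\ref{thm:main}, conditions~\eqref{eq:sets}, \eqref{eq:search} and~\eqref{eq:bellman} follow. Steps~2 and~3 apply unchanged. Finally, $x_j<1$ if and only if $y_j>\omega$, that is, $\lambda_j-c>r\omega$.\qed

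\end{document}
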